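# Torsion free groups with prescribed holonomy group

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every finite group $G$ we compute the Vasquez invariant, and we determine up to a fixed power the least dimension of a Bieberbach group with holonomy group $G$. We also show that the order of the holonomy group of a Bieberbach group is at most exponential in the dimension.

## Introduction

An $n$-dimensional *crystallographic group* is a discrete group of isometries of $\mathbb R^n$ with compact quotient. Its translations form a lattice of finite index, on which the quotient, the *holonomy group*, acts faithfully. The torsion free crystallographic groups, or *Bieberbach groups*, are the fundamental groups of closed flat manifolds. L. Auslander and M. Kuranishi [3] proved that every finite group is the holonomy group of one of them.

In this paper we study the dimensions of Bieberbach groups with an arbitrary finite holonomy group $G$.

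L. Charlap [6] classified these groups for $G$ of prime order. For larger $G$, splitting the lattice into direct summands does not reduce the classification to bounded dimension. V. Bovdi, P. Gudivok and V. Rudko [4, 5] found Bieberbach groups with indecomposable lattices of arbitrarily large rank for $G=C_{p^s}$ ($s\ge3$) and $G=C_p\times C_p$.

Passing to quotients does give such a reduction. A. Vasquez [18] proved that there is a least integer $n(G)$ with the following property: every Bieberbach group with holonomy group $G$ has a normal subgroup of translations whose quotient is a Bieberbach group of dimension at most $n(G)$. G. Cliff and A. Weiss [7] showed that $n(G)\le\sum_C|G:C|$, where $C$ runs over the subgroups of prime order up to conjugacy, with equality for $p$-groups. A. Szczepański [16] found the groups with $n(G)=1$. The calculation of $n(G)$ in general is Problem 4 of his list [17].

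Problem 1 of the same list asks for the least dimension $\delta(G)$ of a Bieberbach group with holonomy group $G$. The answers recorded there concern special families, such as the cyclic, elementary abelian and dihedral groups, and the groups $PSL_2(p)$ treated by W. Plesken [15].

We now fix the terminology. Let $K=\mathbb Z$ or $\mathbb Z_p$. A *$KG$-lattice* is a $KG$-module which is free of finite rank over $K$; it need not be faithful. For such a lattice $M$ and $\alpha\in H^2(G,M)$, let $\mathfrak{Crys}(G;M;\alpha)$ be the corresponding extension of $M$ by $G$. For $K=\mathbb Z$ we have $H^2(G,M)\cong H^1(G,\widehat M)$, where $\widehat M=\mathbb QM/M$, so $\alpha$ can also be given by a cocycle $T:G\to\widehat M$, as in [4].

We say that $\alpha$ *detects* a subgroup $C$ of prime order, or a generator of $C$, if $\alpha|_C\ne0$. For $K=\mathbb Z$, the group $\mathfrak{Crys}(G;M;\alpha)$ is torsion free exactly when $\alpha$ detects every subgroup of prime order. Such a class is called *special*. The Bieberbach groups with holonomy group $G$ are given by the special classes of faithful lattices.

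## Main Results

Let $G\ne1$ and let $p$ divide $|G|$. Put $k=\overline{\mathbb F}_p$ and fix an embedding $\overline{\mathbb Q}\subset\overline{\mathbb Q}_p$. Write $d_{\chi D}$ for the decomposition number of an irreducible character $\chi$ and a simple $kG$-module $D$.

If $C\le G$ has order $p$, then $N_G(C)$ acts on $C$ through a character $\omega_C:N_G(C)\to\mathbb F_p^*$. Put $\nu_C=\sum_{c\in C}c$. Let $\rho_C(D)$ be the multiplicity of $\omega_C$ as a composition factor of the $N_G(C)$-module $\nu_CD$. If $V$ affords $\chi$, let $\rho_C(\chi)$ be its multiplicity in a reduction of $\nu_CV$ modulo $p$. Put
$$
m_p(\chi)=\sum_C\Big(\rho_C(\chi)-\sum_D d_{\chi D}\,\rho_C(D)\Big),
$$
where $C$ runs over the subgroups of order $p$ up to conjugacy. For a simple $\mathbb QG$-module $W$ with Schur index $s(W)$ put
$$
m(W)=\max_{p,\chi}\ \big\lceil m_p(\chi)/s(W)\big\rceil ,
$$
where $p$ divides $|G|$ and $\chi$ is an irreducible constituent of the character of $W$.

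**Theorem 1.** *For every finite group $G\neq1$,*
$$
n(G)=\sum_W m(W)\dim_{\mathbb Q}W,
$$
*where $W$ runs over the simple $\mathbb QG$-modules. Moreover, there are a $\mathbb ZG$-lattice $U$ of rank $n(G)$ and a class $\xi\in H^2(G,U)$ with the following property. For any $\mathbb ZG$-lattice $M$, the group $\mathfrak{Crys}(G;M;\alpha)$ is torsion free if and only if some homomorphism $M\to U$ carries $\alpha$ to $\xi$.*

This solves Problem 4 of [17]. For $\mathrm{Alt}(5)$ the primes $2,3,5$ contribute the modules of dimensions $1+5$, $4$ and $6$, respectively, which gives the known value $16$.

**Corollary 1.** *Let $G$ be nilpotent, with Sylow subgroups $G_p$. Let $\mathcal C_p$ represent the conjugacy classes of subgroups of order $p$. Then*
$$
n(G)=\max_p|\mathcal C_p|+\sum_p\sum_{C\in\mathcal C_p}\big(|G_p:C|-1\big).
$$

Let $r(G)$ be the least degree of a faithful rational representation of $G$. This is the least dimension of a crystallographic group with holonomy group $G$ when torsion is allowed. Define the *weight* of a nonabelian simple group $S$ to be $2^m$ if $S\cong\mathrm{Alt}(m)$, and $|S|$ otherwise. Let $w(G)$ be the largest weight of a nonabelian simple section of $G$, where a section is a quotient of a subgroup. For solvable $G$ put $w(G)=2$.

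**Theorem 2.** *There is an absolute constant $c$ such that every finite group $G\ne1$ satisfies*
$$
\mu(G)^{1/c}\le\delta(G)\le\mu(G)^c,\qquad\text{where }\ \mu(G)=\max\{r(G),w(G)\}.
$$

**Corollary 2.** *If $G\neq1$ is solvable, then $r(G)\le\delta(G)\le(2r(G))^c$. For $G=PSL_m(q)$ with $m\geq5$ we have $r(G)<q^m$, while $\delta(G)\ge|G|^{1/c}$.*

Thus torsion freeness costs only a polynomial increase in dimension unless $G$ has large simple sections. We do not obtain the exact value of $\delta(G)$.

The holonomy group of an $n$-dimensional crystallographic group can have order $2^nn!$, as the signed permutation matrices show. Without torsion the factorial disappears.

**Theorem 3.** *There is an absolute constant $A$ such that the holonomy group of every $n$-dimensional Bieberbach group has order at most $A^n$. Equivalently, every closed flat $n$-manifold is covered by a flat torus with at most $A^n$ sheets.*

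This is best possible apart from the value of $A$, since $C_2^{\,n-1}$ occurs in dimension $n$ (see [17, Section 3]).

Theorems 2 and 3 use the classification of the finite simple groups; Theorem 1 does not. Standard facts on lattices, finite groups and simple groups are taken from [8], [2] and [12], respectively. We also use Minkowski's theorem: a finite group $G\le GL_n(\mathbb Z)$ embeds in $GL_n(\mathbb F_3)$, and
$$
\log_p|G|_p\le np/(p-1)^2\le 2n. \tag{1}
$$

## Preliminary results

The first lemma is well known. It holds because the Shapiro isomorphism $H^2(G,\operatorname{Ind}_H^GM)\to H^2(H,M)$ is restriction followed by the projection onto $M$.

**Lemma 1.** *Let $H\le G$, let $M$ be a $KH$-lattice, and let $\beta^G\in H^2(G,\operatorname{Ind}_H^GM)$ correspond to $\beta\in H^2(H,M)$.*

1) *If $\beta$ detects $C\le H$, then $\beta^G$ detects every conjugate of $C$.*

2) *Let $L$ be a $KG$-lattice and $\alpha\in H^2(G,L)$. If an $H$-homomorphism $L\to M$ carries $\alpha|_H$ to $\beta$, then the adjoint $G$-homomorphism $L\to\operatorname{Ind}_H^GM$ carries $\alpha$ to $\beta^G$.* ∎

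Let $C\le G$ have order $p$. The group $H^2(G,\mathbb Z_p[G/C])\cong H^2(C,\mathbb Z_p)$ has order $p$. Hence, in a decomposition of $\mathbb Z_p[G/C]$ into indecomposable lattices, exactly one summand has nonzero $H^2$. Denote it by $X_C$, and choose a generator $\xi_C$ of $H^2(G,X_C)$. By Lemma 1, $\xi_C$ detects $C$. Put
$$
X_p=\bigoplus_CX_C,\qquad \xi_p=(\xi_C)_C\in H^2(G,X_p),
$$
where $C$ runs over the subgroups of order $p$ up to conjugacy.

The idea of mapping to permutation lattices, used in the next lemma, is due to Cliff and Weiss [7].

**Lemma 2.** *Let $L$ be a $\mathbb Z_pG$-lattice. If $\alpha\in H^2(G,L)$ detects every subgroup of order $p$, then some homomorphism $L\to X_p$ carries $\alpha$ to $\xi_p$.*

*Proof.* Fix $C$. The restriction $L|_C$ is a direct sum of copies of $\mathbb Z_p$, $\mathbb Z_p[\zeta_p]$ and $\mathbb Z_pC$. Only the first of these has nonzero $H^2$. So the projection onto a suitable trivial summand is nonzero on $\alpha|_C$. By Lemma 1 we obtain a homomorphism $L\to\mathbb Z_p[G/C]$ which is nonzero on $\alpha$. After projecting onto $X_C$ and multiplying by a unit, it carries $\alpha$ to $\xi_C$. These maps are the components of the required one. ∎

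**Lemma 3.** *An endomorphism $h$ of $X_p$ which fixes $\xi_p$ is an automorphism.*

*Proof.* If $C'$ is not conjugate to $C$, then $C$ acts freely on $G/C'$, and so $H^2(C,X_{C'})=0$. In particular, the lattices $X_C$ are pairwise nonisomorphic.

Restricting the equation $h_*\xi_p=\xi_p$ to $C$, we see that the diagonal entry $h_{CC}\in\operatorname{End}(X_C)$ fixes the nonzero class $\xi_C|_C$. Thus $1-h_{CC}$ is not a unit. The ring $\operatorname{End}(X_C)$ is local, so $h_{CC}$ is a unit. The other entries of $h$ are maps between nonisomorphic indecomposable lattices, so they lie in the radical of $\operatorname{End}(X_p)$. Hence $h$ is invertible. ∎

**Lemma 4.** *The multiplicity of $\chi$ in the character of $X_p$ is $m_p(\chi)$.*

*Proof.* Fix $C$ and put $N=N_G(C)$. Let $e\in\mathbb Z_pN$ be an idempotent such that $\mathbb Z_pNe$ is the projective cover of $\omega_C$, and put $a=e\nu_C$. The rank of $a$ is $\rho_C(D)$ on $D$, and $\rho_C(\chi)$ on a module affording $\chi$.

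The lattice $Y=\mathbb Z_pNa$ is the projective cover of $\omega_C$ over $\mathbb Z_p[N/C]$. We have $H^1(C,Y)=0$, and $H^i(N/C,Y)=0$ for $i>0$. The Lyndon–Hochschild–Serre spectral sequence therefore gives
$$
H^2(N,Y)\cong H^2(C,Y)^N\cong\operatorname{Hom}_N(C,Y/pY).
$$
This group is nonzero, because the socle of $Y/pY$ is isomorphic to its head $\omega_C$.

The $\mathbb Z_pN$-lattice $Y$ is indecomposable with vertex $C$, and $C\cap C^g=1$ for $g\notin N$. By the Green correspondence, $\operatorname{Ind}_N^GY=\mathbb Z_pGa$ is the sum of an indecomposable lattice and a projective lattice $P$. It is a direct summand of $\mathbb Z_pG\nu_C\cong\mathbb Z_p[G/C]$ and has nonzero $H^2$. Hence
$$
\mathbb Z_pGa\cong X_C\oplus P. \tag{2}
$$
The multiplicity of $\chi$ on the left is $\rho_C(\chi)$. The left side is a pure sublattice of $\mathbb Z_pG$, so tensoring it with $k$ gives $kGa$.

To find $P$, let $J$ be the socle of $kG$. It is spanned by the socle of $\mathbb F_pG$, and $J\cong\bigoplus_DD\otimes D^*$ as a bimodule. The socle of a group algebra annihilates every module without projective summands. Since projective summands lift to $\mathbb Z_p$, the module $X_C/pX_C$ has none. So (2) gives $J(k\otimes P)\cong Ja$.

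The multiplicity of $D$ in $Ja$ is the rank $\rho_C(D)$ of $a$ on $D$. Its multiplicity in $J(k\otimes P)$ is the number of copies of the projective cover of $D$ in $k\otimes P$. By Brauer reciprocity, $\chi$ occurs in $P$ with multiplicity $\sum_Dd_{\chi D}\rho_C(D)$. Now subtract in (2) and sum over $C$. ∎

## Proof of Theorem 1

For a $\mathbb ZG$-lattice $M$ write $M_p=\mathbb Z_p\otimes M$. Then $H^2(G,M)=\bigoplus_pH^2(G,M_p)$, where $p$ divides $|G|$. A class $\alpha$ detects a subgroup of order $p$ if and only if its component $\alpha_p$ does.

Put $V=\bigoplus_WW^{m(W)}$. A constituent $\chi$ of $W$ occurs in $V$ with multiplicity $s(W)m(W)\ge m_p(\chi)$. By Lemma 4, $\mathbb Q_p\otimes V$ contains a full lattice of the form $X_p\oplus X_p'$. Choose a full $\mathbb ZG$-lattice $U\subset V$ with $U_p=X_p\oplus X'_p$ for all $p$ dividing $|G|$. Let $\xi$ be the class with components $(\xi_p,0)$. It is special, and hence so is every class which can be mapped to it.

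Conversely, let $\alpha\in H^2(G,M)$ be special. Lemma 2 gives maps $\varphi_p:M_p\to U_p$ carrying $\alpha_p$ to $(\xi_p,0)$. We have $\operatorname{Hom}_G(M_p,U_p)=\mathbb Z_p\otimes\operatorname{Hom}_G(M,U)$. By the Chinese remainder theorem, some $\varphi:M\to U$ is congruent to every $\varphi_p$ modulo $|G|$. Since $|G|$ annihilates $H^2$, we get $\varphi_*\alpha=\xi$. This proves the stated property of $U$.

The map $\varphi$ extends to a homomorphism $\mathfrak{Crys}(G;M;\alpha)\to\mathfrak{Crys}(G;U;\xi)$ with kernel $\ker\varphi$. Its image is torsion free and virtually abelian, so it is a Bieberbach group of dimension at most $\dim V$. Hence $n(G)\le\dim V$.

For the opposite inequality take the faithful lattice $M=U\oplus\mathbb ZG$ with the special class $\alpha=(\xi,0)$. Let $M'\subset M$ be a submodule such that $\mathfrak{Crys}(G;M;\alpha)/M'$ is torsion free. Then $L=M/M'$ is a lattice, and the image of $\alpha$ in $H^2(G,L)$ is special. By Lemma 2 there is a map $L_p\to X_p$ such that the composite
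$$
X_p\subset M_p\to L_p\to X_p
$$
fixes $\xi_p$. By Lemma 3, $X_p$ embeds in $L_p$. This holds for every $p$, so by Lemma 4 each $W$ occurs in $\mathbb QL$ at least $m(W)$ times. Thus $\operatorname{rank}L\ge\dim V$, and the theorem is proved. ∎

If $G$ is nilpotent, then $\mathbb Z_p[G_p/C]$ is an indecomposable summand of $\mathbb Z_p[G/C]$ with nonzero $H^2$, so it is $X_C$. These lattices are defined over $\mathbb Z$. Each contains the trivial character once, and no other character occurs for two different primes. This gives Corollary 1.

We turn to $\delta(G)$. Let $f(G)$ be the least rank of a $\mathbb ZG$-lattice, faithful or not, which has a special class. Adding a faithful lattice gives
$$
\delta(G)\le f(G)+r(G). \tag{3}
$$
We say that a set of elements *costs at most $b$* if one class on a lattice of rank at most $b$ detects all its elements of prime order. By taking direct sums, the cost of a union is at most the sum of the costs.

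**Lemma 5.**

1) *If $H\le G$ and $\psi:H\to Q$ is a homomorphism, then the conjugates of the elements of $H\setminus\ker\psi$ cost at most $|G:H|f(Q)$.*

2) *We have $f(H)\le f(G)$ for $H\le G$, and $f(G_1\times G_2)\le f(G_1)+f(G_2)$. Also $f(G)\le|G|^2$, and $f(G)\le1$ for cyclic $G$.*

3) *$f(\mathrm{Sym}(t))\le8^t$ and $f(Y\wr\mathrm{Sym}(t))\le tf(Y)+8^t$.*

4) *If $S$ is a nonabelian simple group, then $f(\operatorname{Aut}S)\le w(S)^4$.*

*Proof.* For 1), pull back a special class of $Q$ and apply Lemma 1. In 2), the first two statements follow by restriction and by pulling back along the projections. For cyclic $G$ a generator of $H^2(G,\mathbb Z)$ is special. Applying 1) to all subgroups of prime order then gives $f(G)\le|G|^2$.

3) Let $p$ be an odd prime, let $P=\mathbb Z^p$ be the permutation lattice of $\mathrm{Sym}(p)$, and let $P_0$ be the kernel of the augmentation. Contraction with the augmentation gives an exact sequence
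$$
0\to\Lambda^2P_0\to\Lambda^2P\to P\to\mathbb Z\to0 .
$$
Its two middle terms are free over a subgroup $C$ of order $p$. So its class restricts to a generator of $H^2(C,\Lambda^2P_0)\cong\mathbb Z/p$. Thus the $p$-cycles of $\mathrm{Sym}(p)$ cost at most $p^2$, and this is also true for $p=2$.

Every element of order $p$ in $\mathrm{Sym}(t)$ is conjugate to an element of $\mathrm{Sym}(p)\times\mathrm{Sym}(t-p)$ with nontrivial first component. By Lemma 1, $f(\mathrm{Sym}(t))\le\sum_p\binom tpp^2\le8^t$. For the wreath product, apply 1) to the projection onto $\mathrm{Sym}(t)$, and to the projection of the stabilizer of the first coordinate onto $Y$.

4) For $S=\mathrm{Alt}(m)$ with $m\ne6$ use 3). For $m=6$ note that $1440^2<64^4$. Any other $S$ is generated by two elements, so $|\operatorname{Aut}S|\le|S|^2$ and 2) applies. ∎

The next lemma detects central elements without using any subgroup of small index.

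**Lemma 6.** *Let $G\le GL_n(\mathbb Q)$ be finite. A central element $z\in G$ of prime order $p$ which fixes no nonzero vector costs at most $n^4$.*

*Proof.* It suffices to find a lattice $M$ of rank at most $n^4$ on which $z$ acts trivially, and a cocycle $T:G\to\widehat M$ with $T(z)\ne0$. Indeed, all coboundaries then vanish at $z$. Let $L\subset\mathbb Q^n$ be a full $G$-invariant lattice.

Let $p$ be odd. Then $L$ is a projective module over $R=\mathbb Z[\zeta_p]$, with $z$ acting as $\zeta_p$. Put $\pi=\zeta_p-1$. Since $p\in\pi^2R$, we have $R/\pi^2R=\mathbb F_p[\varepsilon]$, where $\varepsilon$ is the image of $\pi$ and $\varepsilon^2=0$. In a basis of $L/\pi^2L$ write the matrix of $g\in G$ as
$$
(1+\varepsilon T(g))\,\bar g,
$$
with $T(g)$ and $\bar g$ matrices over $\mathbb F_p$. Then $T$ is a cocycle with values in $\operatorname{End}(L/\pi L)$, and $T(z)$ is the identity matrix. Take $M=\operatorname{End}_R(L)$ with the conjugation action. Its rank is at most $n^2$, the element $z$ acts trivially, and $\operatorname{End}(L/\pi L)\cong\pi^{-1}M/M\subset\widehat M$.

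Let $p=2$, so that $z=-1$. Put $\bar L=L/2L$, and let $I$ be the augmentation ideal of the group algebra $\mathbb F_2[L]$. Then $I/I^2\cong\bar L$ and $I^2/I^3\cong S^2\bar L$, and $z$ acts trivially on both. Choose a linear section $\sigma:\bar L\to I/I^3$ and put
$$
T(g)=g\sigma g^{-1}-\sigma\in\operatorname{Hom}(\bar L,S^2\bar L)=\bar L^*\otimes S^2\bar L .
$$
This is a cocycle. For $x\in L$ and $u=[x]-1\in I$ we have $zu=(1+u)^{-1}-1\equiv u+u^2\pmod{I^3}$. Hence $T(z)$ is the nonzero map $\bar x\mapsto\bar x^2$.

Take $M=S^2(L^*)\otimes S^2L$. Its rank is at most $n^4$, and $z$ acts trivially. Squaring is an injective $\mathbb F_2G$-homomorphism $\bar L^*\to S^2(\bar L^*)$. It embeds $\bar L^*\otimes S^2\bar L$ in $M/2M\cong\frac12M/M\subset\widehat M$. ∎

The following lemma rests on the usual analysis of the generalized Fitting subgroup of a primitive linear group.

**Lemma 7.** *Let $Y$ be a finite primitive irreducible linear group of degree $d$ over an algebraically closed field, with centre $Z$. Then*
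$$
f(Y/Z)\le f(B)+d\,w(Y)^4+d^3,
$$
*where $B$ is a quotient of $Y$ which has order at most $d^{6\log_2d}$ and acts faithfully on at most $2d^4$ points.*

*Proof.* By Clifford's theorem every normal subgroup of $Y$ acts homogeneously. In particular, every abelian normal subgroup consists of scalars.

Let $F$ be the Fitting subgroup; then $Z(F)=Z$. If $F$ had class $j\ge3$, then $\gamma_{j-1}(F)$ would be an abelian normal subgroup not contained in $Z$. So $F/Z$ is abelian. Representatives of the cosets of $Z$ in $F$ are eigenvectors for conjugation by $F$, with distinct characters. They are therefore linearly independent, and $|F:Z|\le d^2$.

Conjugate matrices have equal determinants, so a conjugacy class of $Y$ meets each coset of $Z$ in at most $d$ elements. Hence the classes contained in $F$ have size at most $d^3$. Also, $F$ is generated by $Z$ and at most $2\log_2d$ further elements. The group $B=Y/C_Y(F)$ acts faithfully on the union of their classes, and an element of $B$ is determined by the images of these generators. This gives both bounds for $B$.

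Let $E$ be the product of the components of $Y$, and let $t$ be their number. An irreducible constituent for $E$ is faithful and is a tensor product of $t$ modules of dimension at least $2$. So $2^t\le d$. Since $C_Y(FE)=Z$, the group $Y/Z$ embeds in
$$
B\times\operatorname{Aut}(E/Z(E))=B\times\prod_i\big(\operatorname{Aut}S_i\wr\mathrm{Sym}(t_i)\big),
$$
where the $S_i$ are simple sections of $Y$ and $\sum t_i=t$. By Lemma 5, $f(Y/Z)\le f(B)+t\,w(Y)^4+8^t$. ∎

Below, $c_1,c_2,\dots$ denote absolute positive constants.

**Lemma 8.** *Every permutation group $P$ of degree $m$ satisfies $f(P)\le m^{c_1}w(P)^4$.*

*Proof.* Put $w=w(P)$, and note that $w(Q)\le w$ for every section $Q$ of $P$. We may assume that $m\ge2$.

Case 1. Let $P$ be primitive with nonabelian socle. By the O'Nan–Scott theorem [9, Chapter 4], the socle is a power $S^t$ of a simple group, it has trivial centralizer, and $2^t\le m$. So $P\le\operatorname{Aut}S\wr\mathrm{Sym}(t)$, and Lemma 5 gives $f(P)\le mw^4+m^3$.

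Case 2. Let $P$ be primitive with abelian socle. Then $P=V\rtimes X$, where $V$ is a faithful simple $\mathbb F_\ell X$-module with $m$ elements. Fix a nonzero linear form $\lambda$ on $V$. It extends to a homomorphism $V\rtimes X_\lambda\to\mathbb F_\ell$, where $X_\lambda$ is its stabilizer. Every nonzero vector has a conjugate outside $\ker\lambda$. Hence $V$ costs at most $m$, and $f(P)\le m+f(X)$.

The group $X$ acts faithfully on any simple constituent of $\overline{\mathbb F}_\ell\otimes V$. Write this constituent as $\operatorname{Ind}_H^XV_1$ with $V_1$ primitive. Let $Y$ be the image of $H$ in $GL(V_1)$, and put $t=|X:H|$ and $d=\dim V_1$. Then $td\le\log_2m$ and $X\le Y\wr\mathrm{Sym}(t)$. So $f(X)\le tf(Y)+m^3$.

Choose a composition factor $V_0$ of $V|_H$ such that $V_1$ occurs in $\overline{\mathbb F}_\ell\otimes V_0$. Then $Y$ acts faithfully on $V_0$, and its cyclic centre $Z$ acts freely on the nonzero vectors. For such a vector $v$, the subgroup $Z\times Y_v$ has index at most $m$ and projects onto $Z$. So $Z$ costs at most $m$. By Lemmas 5 and 7,
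$$
f(Y)\le m+d^{12\log_2d}+dw^4+d^3 .
$$
Since $d^{12\log_2d}\le c_22^d\le c_2m$, we obtain $f(P)\le m^{c_3}w^4$. We choose $c_3$ so that this covers Case 1 as well.

Case 3. Let $P$ be arbitrary. For each orbit choose a chain $P=H_0>H_1>\dots>H_j$ ending in a point stabilizer, with each term maximal in the preceding one. Every nontrivial element has a conjugate in $H_i\setminus H_{i+1}$ for some step of some chain. This conjugate is nontrivial in the primitive action of $H_i$ on the cosets of $H_{i+1}$. There are at most $m$ steps altogether, and all indices and degrees are at most $m$. By Lemma 5, $f(P)\le m^{c_3+2}w^4$. ∎

The next two lemmas give the lower bounds. The use of Brauer trees for this purpose goes back to Plesken [15].

**Lemma 9.** *Let $Q$ be a section of the holonomy group of an $n$-dimensional Bieberbach group, and let $p$ be a prime. There is an $\mathbb F_pQ$-module $E$ of dimension at most $3n$ such that $H^2(Q_1,E)\ne0$ for every subgroup $Q_1\le Q$ of order divisible by $p$.*

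*Proof.* Let the Bieberbach group be $\mathfrak{Crys}(G;M;\alpha)$. Choose $H\le G$ minimal among the subgroups that map onto $Q$. The kernel of $H\to Q$ lies in the Frattini subgroup of $H$, so it is nilpotent. Let $O$ be its Hall $p'$-subgroup.

We have $H^2(H,M_p)\cong H^2(H/O,M_p^O)$. So $\alpha_p|_H$ comes from a class $\beta\in H^2(H/O,M_p^O)$, which detects every subgroup $C\le H/O$ of order $p$. Put $\bar M=M_p^O/pM_p^O$. Since $p$ annihilates $H^2(C,M_p^O)$, this group embeds in $H^2(C,\bar M)$. Hence the reduction of $\beta$ defines an extension $\Gamma$ of $\bar M$ by $H/O$ in which every element of order $p$ lies in $\bar M$.

The kernel $R$ of $\Gamma\to Q$ is a $p$-group, of order at most $p^{3n}$ by (1). Let $E$ be the direct sum of the factors of a $\Gamma$-chief series of $R$. They are centralized by $R$, so $E$ is an $\mathbb F_pQ$-module. If $H^2(Q_1,E)=0$, then the inclusion $Q_1\to Q$ lifts to $\Gamma$, one chief factor at a time. If $p$ divides $|Q_1|$, this gives an element of order $p$ outside $R$, which is impossible. ∎

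**Lemma 10.** *Let $p\ge5$, and let $E$ be a $kQ$-module with $H^2(Q,E)\ne0$.*

1) *If $Q=\mathrm{Sym}(p)$, then $\dim E\ge\binom{p-2}2$.*

2) *If $Q=\mathrm{Sym}(2p-3)$, then $\dim E\ge2^{p-3}$.*

3) *If $Q=GL_{2e-3}(q)$, where $q$ has order $e\ge5$ modulo $p$, then $\dim E\ge\frac12q^{(e-2)^2}$.*

*Proof.* In 1) and 2) put $e=p$ and $q=1$. Thus $Q=\mathrm{Sym}(m)$ or $GL_m(q)$ with $e\le m<2e$, and its Sylow $p$-subgroups are cyclic.

By [11, Chapter 6] and [10], the Brauer tree of the principal block is a line. Its vertices are $\chi_0=1,\chi_1,\dots,\chi_{e-1}$, followed in case 3) by the exceptional vertex. The character $\chi_i$, which is unipotent in case 3), belongs to the partition obtained from $(m-e)$ by adding a rim $e$-hook of leg length $i$.

Let $D_i$ be the simple module joining $\chi_i$ and $\chi_{i+1}$. By the structure of Brauer tree algebras [1, Chapter V], the projective cover of $D_0=k$ is uniserial with factors $D_0,D_1,D_0$. The projective cover of $D_1$ has radical modulo socle equal to $D_0\oplus D_2$. So the second syzygy of $k$ has head $D_2$, and $D_2$ is the only simple module with nonzero $H^2$. It is therefore a composition factor of $E$, and
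$$
\dim E\ge\dim D_2=\chi_2(1)-\chi_1(1)+1 .
$$

In case 1) the partitions are $(p-1,1)$ and $(p-2,1,1)$, of degrees $p-1$ and $\binom{p-1}{2}$. This gives $\dim D_2=\binom{p-2}2$.

In the other cases they are $(a+1,a)$ and $(a,a,1)$, where $a=e-2\ge3$. Write $[j]=1+q+\dots+q^{j-1}$. The hook formula gives
$$
\chi_2(1)-\chi_1(1)=x\cdot\frac{[2a+1]}{[a+2]}\big(q^2[a]-[2]\big)\ge x,
\qquad\text{where }\ x=\frac{q^a}{[a+1]}\cdot\frac{[2a]!}{[a]!\,[a]!}.
$$
For $q=1$ the number $x$ is a Catalan number, and $x\ge2^{a-1}$. For $q\ge2$ its first factor is at least $\frac12$ and its second is at least $q^{a^2}$. ∎

## Proof of Theorem 2

We first prove the upper bound. Put $r=r(G)$ and $w=w(G)$. Let $V$ be a faithful $\mathbb QG$-module of dimension $r$. Write a simple constituent of $\mathbb C\otimes V$ as $\operatorname{Ind}_H^GV_1$ with $V_1$ primitive. Let $Y$ be the image of $H$ in $GL(V_1)$, and let $P$ be the permutation group induced by $G$ on $G/H$.

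An element which acts nontrivially on this constituent either is nontrivial in $P$, or has a conjugate in $H$ which is nontrivial in $Y$. Since $|G:H|\le r$, these elements cost at most $f(P)+rf(Y)$. By Lemmas 7 and 8,
$$
f(P)\le r^{c_1}w^4,\qquad f(Y/Z(Y))\le(2r^4)^{c_1}w^4+rw^4+r^3 .
$$

Choose a simple $\mathbb QH$-submodule of $V$ whose complexification contains $V_1$. The group $Y$ acts faithfully on it, and no nontrivial central element fixes a nonzero vector. The centre of $Y$ is cyclic and its prime divisors are at most $r+1$, so it has at most $r$ subgroups of prime order. By Lemma 6 it costs at most $r^5$. Hence $f(Y)\le r^5+f(Y/Z(Y))$.

There are at most $r$ constituents. Summing over them and using (3), we obtain $\delta(G)\le\mu(G)^{c_4}$.

For the lower bound put $n=\delta(G)$. Clearly $n\ge r(G)$ and $n\ge2$. Let $S$ be a nonabelian simple section of $G$. We must bound its weight by a fixed power of $n$. Since $n\ge2$, we may ignore constant factors and finitely many groups $S$. By the classification, three cases remain.

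Case 1. Let $S=\mathrm{Alt}(m)$ with $m\ge20$. Choose a prime $p$ with $m/4<p\le m/2$. Apply Lemma 9 to the section $\mathrm{Alt}(2p-3)$, and induce $E$ to $\mathrm{Sym}(2p-3)$. By Shapiro's lemma and Lemma 10, $6n\ge2^{p-3}\geq 2^{m/4-3}$.

Case 2. Let $S$ be a classical group whose natural module has sufficiently large dimension $N$ over $\mathbb F_q$. Then $|S|\le q^{N^2}$. Let $e\ge7$ be the largest integer with $2e-3\le N/2-1$. The stabilizer of a subspace of dimension $2e-3$, totally singular if there is a form, has the section $PSL_{2e-3}(q)$.

By Zsigmondy's theorem there is a prime $p$ modulo which $q$ has order $e$. Apply Lemma 9 to this section and this prime. Since $p\nmid q-1$, inflating $E$ to $SL_{2e-3}(q)$ does not change $H^2$. Inducing to $GL_{2e-3}(q)$ and applying Lemma 10, we get $6n(q-1)\ge q^{(e-2)^2}$. Hence $n\ge|S|^{1/30}$ for large $N$.

Case 3. Let $S$ be of Lie type and of bounded rank. Then $S$ has a section $Q=PSL_2(q)$ or $Sz(q)$ with $|S|\le q^{c_5}$, and we may assume that $q>9$. Choose an odd prime $p$ which divides $|Q|$ but not $q$. The group $Q$ is perfect and its Schur multiplier has order at most $2$, so $H^2(Q,\mathbb F_p)=0$. Thus the module $E$ of Lemma 9 has a nontrivial composition factor. By [13], every nontrivial simple module for $Q$ in characteristic prime to $q$ has dimension at least $(q-1)/2$. So $6n\ge q-1$.

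The theorem is proved. ∎

Corollary 2 follows at once; for the bound on $r(PSL_m(q))$ use the action on the points of projective space.

For a simple group $S$, abelian or not, let $\sigma(S)$ be the largest order of a Sylow subgroup. For a finite group $G$, let $\sigma(G)$ be the product of the numbers $\sigma(S)$ over the factors of a composition series. The next lemma is a Frattini argument of a familiar kind.

**Lemma 11.** *If $G\le GL_n(\mathbb Z)$ is finite, then $\sigma(G)\le27^n$.*

*Proof.* We first show by induction that every finite group $G$ has a solvable subgroup of order at least $\sigma(G)$. Let $N$ be a minimal normal subgroup. It has a Sylow subgroup $P$ of order $\sigma(N)$. Let $H/N$ be a solvable subgroup of $G/N$ of order at least $\sigma(G/N)$.

By the Frattini argument, $H=N_H(P)N$. Choose $X\le N_H(P)$ minimal with $XN=H$. Then $X\cap N$ lies in the Frattini subgroup of $X$, so $X$ is solvable. The group $XP$ is solvable and has order at least $|H/N|\,|P|\ge\sigma(G)$.

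Now let $R\le GL_n(\mathbb Z)$ be finite and solvable, and embed it in $GL_n(\mathbb F_3)$. The kernel of its action on the direct sum of the composition factors of $\mathbb F_3^n$ is a $3$-group, of order at most $3^{3n/4}$ by (1). By the theorem of Pálfy and Wolf [14, 19], a solvable completely reducible linear group on a finite space $V$ has order at most $|V|^{9/4}$. Hence $|R|\le3^{3n}$. ∎

## Proof of Theorem 3

Let $G$ be the holonomy group of an $n$-dimensional Bieberbach group. Call a composition factor *large* if it is $\mathrm{Alt}(m)$ with $m>16$. The order formulae give $|S|\le\sigma(S)^3$ for the simple groups of Lie type. So by the classification, $|S|\le\sigma(S)^{c_6}$ for every composition factor which is not large. By Lemma 11, the orders of these factors have product at most $27^{c_6n}$. It remains to treat the large factors.

Put $G_0=G$. If $G_{j-1}$ is not solvable, let $\Sigma_j$ be the socle of its quotient by the solvable radical. It is a direct product of $t_j$ nonabelian simple groups. Let $G_j\le\mathrm{Sym}(t_j)$ be the group induced on these factors. Outer automorphism groups of simple groups are solvable, so the nonabelian composition factors of $G$ are exactly the factors of the sections $\Sigma_1,\Sigma_2,\dots$.

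The number $4^{t_j}$ divides $|G_{j-1}|$. So $t_1\le n$ by (1), and $t_{j+1}\le t_j/2$ because $|\mathrm{Sym}(t)|_2<2^t$. Thus
$$
t_j\le2^{1-j}n. \tag{4}
$$

Let $p\ge7$ be a prime, and suppose that $\Sigma_j$ has $u$ factors $\mathrm{Alt}(m)$ with $m\ge p$. Apply Lemma 9 to the section $\mathrm{Alt}(p)^u$. For each $i\le u$, some composition factor $E_1\otimes\dots\otimes E_u$ of $k\otimes E$ satisfies $H^2(\mathrm{Alt}(p),E_i)\ne0$. Inducing $E_i$ to $\mathrm{Sym}(p)$ and using Lemma 10, we find
$$
\dim E_i\ge b:=\tfrac12\tbinom{p-2}2\ge5 .
$$
A composition factor which serves for $v\geq1$ indices $i$ has dimension at least $b^v\ge vb$. Hence $ub\le3n$, and so
$$
u\le30n/p^2. \tag{5}
$$

By (4) and (5), $u\le(30n/p^2)^{3/4}(2^{1-j}n)^{1/4}$. Summing over $j$, we see that $G$ has at most $c_7np^{-3/2}$ composition factors $\mathrm{Alt}(m)$ with $m\ge p$.

For each $i\ge4$ apply this with a prime $p$ between $2^{i-1}$ and $2^i$. If $2^i<m\le2^{i+1}$, then $\log_2|\mathrm{Alt}(m)|\le(i+1)2^{i+1}$. So the binary logarithm of the product of the orders of the large factors is at most
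$$
c_7\,n\sum_{i\ge4}2^{-3(i-1)/2}(i+1)2^{i+1}=c_8n .
$$
Therefore $|G|\le(27^{c_6}2^{c_8})^n$, and the theorem is proved. ∎

## References

1. J. L. Alperin, *Local Representation Theory*, Cambridge Univ. Press, 1986.
2. M. Aschbacher, *Finite Group Theory*, Cambridge Univ. Press, 1986.
3. L. Auslander, M. Kuranishi, *On the holonomy group of locally Euclidean spaces*, Ann. of Math. 65 (1957), 411–415.
4. V. A. Bovdi, P. M. Gudivok, V. P. Rudko, *Torsion free groups with indecomposable holonomy group I*, arXiv:math/0107017.
5. V. A. Bovdi, P. M. Gudivok, V. P. Rudko, *Torsion-free crystallographic groups with indecomposable holonomy group*, arXiv:math/0312500.
6. L. S. Charlap, *Compact flat Riemannian manifolds I*, Ann. of Math. 81 (1965), 15–30.
7. G. Cliff, A. Weiss, *Torsion free space groups and permutation lattices for finite groups*, Contemp. Math. 93 (1989), 123–132.
8. C. W. Curtis, I. Reiner, *Methods of Representation Theory I*, Wiley, 1981.
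9. J. D. Dixon, B. Mortimer, *Permutation Groups*, Springer, 1996.
10. P. Fong, B. Srinivasan, *Brauer trees in $GL(n,q)$*, Math. Z. 187 (1984), 81–88.
11. G. James, A. Kerber, *The Representation Theory of the Symmetric Group*, Addison-Wesley, 1981.
12. P. Kleidman, M. Liebeck, *The Subgroup Structure of the Finite Classical Groups*, Cambridge Univ. Press, 1990.
13. V. Landazuri, G. M. Seitz, *On the minimal degrees of projective representations of the finite Chevalley groups*, J. Algebra 32 (1974), 418–443.
14. P. P. Pálfy, *A polynomial bound for the orders of primitive solvable groups*, J. Algebra 77 (1982), 127–137.
15. W. Plesken, *Minimal dimensions for flat manifolds with prescribed holonomy*, Math. Ann. 284 (1989), 477–486.
16. A. Szczepański, *Decomposition of flat manifolds*, Mathematika 44 (1997), 113–119.
17. A. Szczepański, *Problems on Bieberbach groups and flat manifolds*, Geom. Dedicata 120 (2006), 111–118; arXiv:math/0507355.
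18. A. T. Vasquez, *Flat Riemannian manifolds*, J. Differential Geom. 4 (1970), 367–382.
19. T. R. Wolf, *Solvable and nilpotent subgroups of $GL(n,q^m)$*, Canad. J. Math. 34 (1982), 1097–1111.
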